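\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\ws}{w^\star}
\newcommand{\ls}{\lambda_\star}
\newcommand{\dimh}{d_{\mathrm{IMH}}}

\title{Exact Convergence Speed of the Independent Metropolis--Hastings Algorithm from Every Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Independent Metropolis--Hastings (IMH) algorithm on a continuous state space, Wang showed that the worst-case total variation distance after $n$ steps is $(1-1/\ws)^n$, where $\ws$ is the supremum of the weight function. We compute the distance from each initial point at each time. The state space is arbitrary and the weight may be unbounded. The formula shows that any two starting points of non-maximal weight are, after finitely many steps, at exactly the same distance from the target. This common distance is asymptotic to the probability that the stationary chain rejects $n$ proposals in a row. In particular, we settle Wang's open problem on the rate at every point without Lipschitz assumptions. We also find the asymptotic distance, with its constant, for every initial distribution, give necessary and sufficient conditions for polynomial convergence, and determine the worst-case constant on discrete spaces.
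\end{abstract}

\noindent\textbf{MSC2020:} Primary 60J22; secondary 60J05, 65C05.\\
\textbf{Keywords:} Independent Metropolis--Hastings, Markov chain Monte Carlo, exact convergence speed, initialization.

\section{Introduction}\label{sec:intro}

The Independent Metropolis--Hastings (IMH) algorithm \cite{hastings,tierney} samples from a target $\pi$ by drawing candidates from a fixed proposal $p$ and accepting or rejecting them according to the weight $w=d\pi/dp$. It is one of the few Markov chain Monte Carlo methods whose convergence can be described exactly. Write $P$ for its kernel and $\ws$ for the essential supremum of $w$. Wang \cite{wang} studied two questions about this chain, and we take them up in a stronger form.

\begin{itemize}
\item (Q1) \emph{How far is the chain from $\pi$ after $n$ steps?} On a continuous state space with $\ws<\infty$, the main theorem of \cite{wang} is
\begin{equation}\label{eq:wang}
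\sup_x\|P^n(x,\cdot)-\pi\|_\TV=(1-1/\ws)^n .
\end{equation}
This describes the worst starting point only. On discrete spaces the upper and lower bounds of \cite{wang} have different constants. If $\ws=\infty$, the supremum equals one for all $n$.

\item (Q2) \emph{How does the distance depend on the initialization?} It is shown in \cite{wang} that $\|P^n(x,\cdot)-\pi\|_\TV^{1/n}\to1-1/\ws$ for every $x$ on finite spaces, and on continuous spaces under Lipschitz assumptions. Whether those assumptions can be removed is posed there as an open problem. Even when the limit is known, it leaves a subexponential factor undetermined, and for unbounded weights that factor is the whole distance.
\end{itemize}

We answer both questions on an arbitrary measurable space, with no boundedness or regularity condition on $w$.

\subsection{Our contributions}

Let $R(x)$ be the rejection probability at $x$, and put
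\begin{equation}\label{eq:DA}
D_n=\|pP^{n-1}-\pi\|_\TV,\qquad A_n=\int R^n\,d\pi .
\end{equation}
Thus $D_n$ belongs to the chain started with a draw from $p$, and $A_n$ is the probability that the stationary chain rejects its first $n$ proposals. Both are one-dimensional integrals determined by the law of $w$. Table~\ref{tab:summary} compares our results with earlier ones.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Total variation distance to $\pi$ after $n$ steps.}\label{tab:summary}
\begin{tabular}{p{3.4cm}|p{5.1cm}|p{5.6cm}}
\hline
Setting & Earlier results & This paper\\
\hline
Given point, given $n$ & Exact at a maximizer of $w$ \cite{wang}; bounds elsewhere \cite{rr,djkw} & Exact at every point (Thm~\ref{thm:exact})\\
Given point, $n\to\infty$ & Limit of the $n$-th root, on finite spaces or for Lipschitz densities \cite{wang} & Eventually $=D_n$, and $D_n\sim A_n$, if $w(x)<\ws$ (Thms~\ref{thm:DA}, \ref{thm:point})\\
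Random start & Exact for the start $p$ \cite{brown}; upper bounds for warm starts \cite{da} & Asymptotically exact for every start (Thm~\ref{thm:mu})\\
Unbounded weight & Polynomial upper bounds, matched up to logarithms in an example \cite{djkw} & Exact constant; necessary and sufficient conditions (Thm~\ref{thm:poly})\\
Discrete, worst case & Two different constants \cite{wang} & Exact constant (Thm~\ref{thm:discrete})\\
\hline
\end{tabular}
\end{table}

\begin{enumerate}
\item (Q1) If $\pi$ has no atoms, then for every $x$ with $w(x)>0$ and every $n\ge1$,
\begin{equation}\label{eq:main}
\|P^n(x,\cdot)-\pi\|_\TV=\max\{R(x)^n,\ D_n\}.
\end{equation}
An atom at $x$ contributes one explicit correction term. Taking the supremum over $x$ gives \eqref{eq:wang}. Moreover $A_n/2\le D_n\le A_n$ and $D_n/A_n\to1$.

\item (Q2) If $0<w(x)<\ws$, the distance from $x$ \emph{equals} $D_n$ for all large $n$, with or without atoms. This solves the open problem of \cite{wang}. For every initial distribution $\mu\ne\pi$,
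\begin{equation}\label{eq:mainmu}
\|\mu P^n-\pi\|_\TV=(1+o(1))\max\Big\{\int R^n\,d(\mu-\pi)^+,\ \int R^n\,d(\mu-\pi)^-\Big\}.
\end{equation}
This identifies the initializations that beat the rate $1-1/\ws$.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and discusses earlier work. Section~\ref{sec:general} proves the results that hold on general state spaces. Section~\ref{sec:discrete} treats the worst case on discrete spaces. Section~\ref{sec:rejection} compares IMH with other rules for selecting one of $n$ proposals.

\section{Preliminaries}\label{sec:prelim}

\subsection{The IMH algorithm}

Let $(\X,\mathcal F)$ be a measurable space in which singletons are measurable. Let $\pi\ll p$ be distinct probability measures on it, and fix a version $w:\X\to[0,\infty)$ of $d\pi/dp$. Set
\[
\X_+=\{w>0\},\qquad \ws=\operatorname*{ess\,sup}_{\pi}w\in(1,\infty],\qquad \ls=1-1/\ws\in(0,1].
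\]
On a discrete space, and for continuous densities on an interval or an open subset of $\mathbb R^k$, $\ws$ is the ordinary supremum used in \cite{wang}. For $x\in\X_+$ the IMH kernel is
\[
P(x,dy)=\min\Big\{1,\frac{w(y)}{w(x)}\Big\}p(dy)+R(x)\delta_x(dy)
=\frac{\pi(dy)}{w(x)\vee w(y)}+R(x)\delta_x(dy),
\]
where $R(x)$ makes the total mass one. If $w(x)=0$, every proposal is accepted, so $P(x,\cdot)=p$ and $R(x)=0$.

As in Smith and Tierney \cite{st}, define for $s>0$
\[
\Pi(s)=\pi(w\le s),\qquad \lambda(s)=\int\Big(1-\frac ws\Big)_+dp,\qquad
T_n(s)=\int_s^\infty\frac{n\lambda(v)^{n-1}}{v^2}\,dv ,
\]
and put $\Pi(0)=0$ and $\lambda(0)=p(w=0)$. Then $R=\lambda(w)$ on $\X_+$, and $T_n$ is nonincreasing. By Fubini's theorem,
\begin{equation}\label{eq:lambda}
\lambda(s)=\lambda(0)+\int_0^s\frac{\Pi(v)}{v^2}\,dv .
\end{equation}
So $\lambda$ is continuous and nondecreasing on $[0,\infty)$, with $\lambda(\infty)=1$. For finite $s\ge\ws$ we have
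\begin{equation}\label{eq:top}
\lambda(s)=1-1/s,\qquad T_n(s)=1-(1-1/s)^n .
\end{equation}
If $\Pi(s)>0$, then $\lambda$ is strictly increasing on $[s,\infty)$. Hence, for any finite positive measure $\xi$,
\begin{equation}\label{eq:neglig}
\Pi(s)>0\ \text{ and }\ \xi(w>s)>0\quad\Longrightarrow\quad \lambda(s)^n=o\Big(\int R^n\,d\xi\Big).
\end{equation}
Indeed, the integral is at least $\xi(w>t)\lambda(t)^n$, and $\xi(w>t)>0$ for some $t>s$.

\subsection{Markov chain convergence}

For a finite signed measure $\eta$ with Jordan decomposition $\eta^+-\eta^-$, write $|\eta|=\eta^++\eta^-$ and $\|\eta\|_\TV=\frac12|\eta|(\X)$. If $\eta(\X)=0$, then $\|\eta\|_\TV=\eta^+(\X)=\sup_B|\eta(B)|$. We write $f\eta$ for the measure with density $f$ with respect to $\eta$, and $a_n\sim b_n$ for $a_n/b_n\to1$.

\begin{definition}
For $x\in\X_+$ and $n\ge1$, let
\[
d_x(n)=\|P^n(x,\cdot)-\pi\|_\TV,\qquad \dimh(n)=\sup_{x\in\X_+}d_x(n).
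\]
The \emph{convergence rate} at $x$ is $r(x)=\lim_n d_x(n)^{1/n}$, when the limit exists.
\end{definition}

Since $\pi P=\pi$, the sequence $d_x(n)$ is nonincreasing. Since $R$ has essential supremum $\ls$ under $\pi$, we have $0<A_n\le\ls^n$ and $A_n^{1/n}\to\ls$.

\subsection{Related works}

The upper bound in \eqref{eq:wang} goes back to Tierney \cite{tierney} and Mengersen and Tweedie \cite{mt}. Liu \cite{liu} diagonalized the chain on finite spaces, and Atchad\'e and Perron \cite{ap} found its spectrum on general spaces. Smith and Tierney \cite{st} computed the $n$-step kernel, on which our work rests. Wang \cite{wang} proved the results recalled in Section~\ref{sec:intro}. Brown and Jones \cite{bj} carried them over to Wasserstein distances. Their theorem on the rate at every point assumes bounded, locally Lipschitz densities and the existence of a maximizer of $w$.

For unbounded weights, subgeometric bounds appear in \cite{jr,rr,alpw}; Roberts and Rosenthal \cite{rr} give both upper and lower bounds. Deligiannidis, Jacob, Khribch and Wang \cite{djkw} prove that the common random numbers coupling of two IMH chains is maximal. They obtain $d_x(n)=O(n^{-\alpha})$ when $\int w^{1+\alpha}dp<\infty$, together with an example in which this is sharp up to logarithms. Daeijavad and Asoodeh \cite{da} bound the distance from a warm start in terms of the tail of $w$. The quantities $R(x)^n$ and $A_n$ already occur as upper bounds in this line of work. What we add is the exact distance, and the fact that $A_n$ is also its asymptotic value.

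The closest recent work is by Brown \cite{brown}, who studies the chain started from $p$. In proving that this chain has no cutoff, he derives \eqref{eq:D} below and expresses $D_n$ as a supremum over sublevel sets of $w$. That paper considers no other initialization.

\section{IMH on general state spaces}\label{sec:general}

\subsection{Exact convergence speed}

Our first theorem answers Q1.

\begin{theorem}\label{thm:exact}
For every $x\in\X_+$ and $n\ge1$,
\begin{equation}\label{eq:exact}
d_x(n)=\max\{R(x)^n,D_n\}-\pi(\{x\})\big(1-T_n(w(x))\big)_+ .
\end{equation}
The maximum equals $D_n$ if $T_n(w(x))\ge1$, and it equals $R(x)^n$ if $T_n(w(x))\le1$.
\end{theorem}

We use a representation of $P^n$ as an average of nested conditional expectations. It is a probabilistic form of the Smith--Tierney formula, and we include a proof because the later sections need this form.

Let $\pi_s=\pi(\cdot\mid w\le s)$ when $\Pi(s)>0$, and let $\pi_0=p(\cdot\mid w=0)$ when $\lambda(0)>0$. Whenever $\pi_s$ is defined, put
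\[
Q_s(x,\cdot)=\begin{cases}\pi_s,& w(x)\le s,\\ \delta_x,& w(x)>s.\end{cases}
\]
Let $S_1,S_2,\dots$ be independent with distribution function $\lambda$ on $[0,\infty)$, and let $M_n=\max_{i\le n}S_i$. By \eqref{eq:lambda}, $\pi_{S_i}$ is almost surely defined. Note that $\Prob(M_n<w(x))=R(x)^n$ for every $x\in\X$. Therefore, for every finite signed measure $\xi$,
\begin{equation}\label{eq:fubini}
\E\,\xi(w>M_n)=\int R^n\,d\xi .
\end{equation}

\begin{lemma}\label{lem:rep}
For $n\ge1$ we have $P^n=\E\,Q_{M_n}$ and $pP^{n-1}=\E\,\pi_{M_n}$. Consequently, for $x\in\X_+$,
\begin{align}
P^n(x,dy)&=R(x)^n\delta_x(dy)+T_n\big(w(x)\vee w(y)\big)\pi(dy),\label{eq:ST}\\
D_n&=\int\big(1-T_n(w)\big)_+\,d\pi .\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
On $(0,\infty)$, the variable $M_n$ has density $n\lambda(v)^{n-1}\Pi(v)v^{-2}$. For $t\ge0$ and $B\in\mathcal F$, Fubini's theorem gives
\begin{equation}\label{eq:mix}
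\E[\pi_{M_n}(B);M_n>t]=\int_t^\infty\pi\big(B\cap\{w\le v\}\big)\frac{n\lambda(v)^{n-1}}{v^2}\,dv=\int_BT_n(t\vee w)\,d\pi .
\end{equation}
Take $n=1$, so that $T_1(s)=1/s$. The choice $t=w(x)$ shows that $\E\,Q_{S_1}(x,\cdot)=P(x,\cdot)$ for $x\in\X_+$. The choice $t=0$, together with the atom of $S_1$ at $0$, shows that $\E\,\pi_{S_1}=p$. This also covers the points with $w(x)=0$, so $P=\E\,Q_{S_1}$.

Next, $\pi_sQ_t=\pi_{s\vee t}$. For $s\le t$ this holds because $\pi_s$ is carried by $\{w\le t\}$. For $s>t$ it holds because the restriction of $\pi_s$ to $\{w\le t\}$ is a multiple of $\pi_t$, possibly zero. It follows that $Q_sQ_t=Q_{s\vee t}$. By independence,
\[
P^n=\E[Q_{S_1}\cdots Q_{S_n}]=\E\,Q_{M_n},\qquad pP^{n-1}=\E[\pi_{S_1}Q_{S_2}\cdots Q_{S_n}]=\E\,\pi_{M_n}.
\]
Now \eqref{eq:mix} with $t=w(x)$ gives \eqref{eq:ST}. With $t=0$ it shows that $pP^{n-1}$ agrees with $T_n(w)\pi$ on $\X_+$. Since $\pi(\X_+)=1$, computing $(\pi-pP^{n-1})^+(\X)$ gives \eqref{eq:D}.
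\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $s=w(x)$ and $f(y)=1-T_n(s\vee w(y))$. By \eqref{eq:ST},
\[
\pi-P^n(x,\cdot)=f\pi-R(x)^n\delta_x,\qquad\text{and so}\qquad\int f\,d\pi=R(x)^n .
\]
The function $f$ is smallest at $x$, which gives
\begin{equation}\label{eq:fx}
1-T_n(w(x))=f(x)\le R(x)^n .
\end{equation}
Hence $\pi-P^n(x,\cdot)$ assigns nonpositive mass to $\{x\}$. Its positive part therefore has mass
\[
d_x(n)=\int_{\X\setminus\{x\}}f_+\,d\pi=\int f_+\,d\pi-\pi(\{x\})\big(1-T_n(s)\big)_+ .
\]
It remains to evaluate $\int f_+\,d\pi$.

Suppose $T_n(s)\ge1$. The functions $f_+$ and $(1-T_n(w))_+$ agree on $\{w>s\}$, and both vanish on $\{0<w\le s\}$. By \eqref{eq:D}, $\int f_+\,d\pi=D_n$. This is at least $\int f\,d\pi=R(x)^n$.

Suppose $T_n(s)\le1$. Then $f\ge0$, so $\int f_+\,d\pi=R(x)^n$. Also $f\ge1-T_n(w)$ on $\X_+$, so $R(x)^n\ge D_n$ by \eqref{eq:D}.
\end{proof}

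The term $D_n$ does not involve $x$. The next theorem compares it with the simpler quantity $A_n$.

\begin{theorem}\label{thm:DA}
We have
\[
\tfrac12A_n\le D_n\le A_n\quad(n\ge1),\qquad\lim_{n\to\infty}\frac{D_n}{A_n}=1 .
\]
For no $n$ can $\frac12$ be replaced by a larger constant valid for all $\pi$ and $p$.
\end{theorem}

\begin{proof}
Let $V_n=\Pi(M_n)$, so that $A_n=\E[1-V_n]$ by \eqref{eq:fubini}. Since $\|\pi_s-\pi\|_\TV=1-\Pi(s)$, Lemma~\ref{lem:rep} gives $D_n\le A_n$.

For the lower bounds, fix $u\in(0,1)$ and let $t=\inf\{v:\Pi(v)\ge u\}>0$. Choose $\gamma\in[0,1]$ so that $\psi=\mathbf 1_{\{w<t\}}+\gamma\mathbf 1_{\{w=t\}}$ satisfies $\int\psi\,d\pi=u$. If $s<t$, then $\int\psi\,d\pi_s=1$ and $\Pi(s)<u$. If $s\ge t$, then $\int\psi\,d\pi_s=u/\Pi(s)\le1$. Testing against $\psi$ therefore gives
\begin{equation}\label{eq:test}
D_n\ge\E\big[\min\{1,u/V_n\}-u\big],
\end{equation}
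where $u/0=\infty$. The integrand is nonnegative. For $u=1/2$ it is at least $(1-V_n)/2$, so $D_n\ge A_n/2$.

Let $b=\pi(w<\ws)$. If $b=0$, then $w=\ws$ almost surely, and $D_n=A_n=\ls^n$ by \eqref{eq:top} and \eqref{eq:D}. If $b>0$, take $s<\ws$ with $u=\Pi(s)>0$. On $\{M_n>s\}$ we have either $V_n=1$ or $u\le V_n\le b$. On this event the integrand in \eqref{eq:test} is $u(1-V_n)/V_n\ge(u/b)(1-V_n)$. Hence
\[
D_n\ge\frac{\Pi(s)}{b}\big(A_n-\lambda(s)^n\big).
\]
By \eqref{eq:neglig}, $\liminf_n D_n/A_n\ge\Pi(s)/b$. Letting $s\uparrow\ws$ proves that $D_n/A_n\to1$.

For sharpness, fix $n$ and $\delta\in(0,1)$. On three points, take $\pi=(0,1-\delta,\delta)$ and $p=(\delta^{1/n},1-\delta^{1/n}-\epsilon,\epsilon)$. For small $\epsilon$, the rejection probabilities at the last two points are $\delta^{1/n}$ and $1-\epsilon/\delta$. So $A_n\to\delta(2-\delta)$ as $\epsilon\to0$. The law $pP^{n-1}$ gives mass $\delta$ to the first point and at most $n\epsilon$ to the third, so $D_n\to\delta$. The limiting ratio $1/(2-\delta)$ tends to $1/2$ as $\delta\to0$.
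\end{proof}

Combining the two theorems with \eqref{eq:fx} gives bounds in terms of rejection probabilities alone.

\begin{corollary}\label{cor:twosided}
For every $x\in\X_+$ and $n\ge1$,
\[
\frac{1-\pi(\{x\})}{2}\max\{R(x)^n,A_n\}\le d_x(n)\le\max\{R(x)^n,A_n\}.
\]
\end{corollary}

\begin{remark}
Suppose $\pi$ has no atoms. Then \eqref{eq:exact} reduces to \eqref{eq:main}. If $w\le\ws$ everywhere, then $\sup_xR(x)=\ls$ and $D_n\le\ls^n$, so we recover \eqref{eq:wang}. Formula \eqref{eq:main} also shows that $n$ steps from a deterministic point never do better than $n-1$ steps from a draw of $p$.
\end{remark}

\begin{example}[Exponential target and proposal]\label{ex:exp}
Let $\pi=\mathrm{Exp}(1)$ and $p=\mathrm{Exp}(\theta)$ with $0<\theta<1$, an example studied in \cite{st,rr,wang}. Here $\ls=1-\theta$. With $u=e^{-y}$ we have $\Pi(w(y))=u$ and $R(y)=(1-\theta)u^\theta$. Put $a=n\theta$. By \eqref{eq:lambda}, $dT_n=-d(\lambda^n)/\Pi$, and so for $a\ne1$,
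\[
1-T_n(w(y))=(1-\theta)^n\,\frac{au^{a-1}-1}{a-1}.
\]
This is positive exactly when $u>a^{-1/(a-1)}$. Under $\pi$ the variable $u$ is uniform, so \eqref{eq:D} gives $D_n=(1-\theta)^na^{-a/(a-1)}$. Therefore
\[
d_x(n)=(1-\theta)^n\max\Big\{e^{-n\theta x},\ (n\theta)^{-n\theta/(n\theta-1)}\Big\}\qquad(x\ge0,\ n\ge1),
\]
where the second entry is $1/e$ if $n\theta=1$. For $\theta=0.01$, reaching distance $0.01$ takes $459$ steps from the worst point $x=0$. It takes exactly $296$ steps from every $x\ge0.56$.
\end{example}

\subsection{Convergence speed at every point}

We now answer Q2 for deterministic initializations.

\begin{theorem}\label{thm:point}
Let $x\in\X_+$.
\begin{enumerate}
\item If $w(x)<\ws$, then $d_x(n)=D_n$ for all sufficiently large $n$, and hence $d_x(n)\sim A_n$. The equality holds for every $n$ with $2R(x)^n<A_n$.
\item If $w(x)\ge\ws$, then $d_x(n)=(1-\pi(\{x\}))(1-1/w(x))^n$ for all $n\ge1$.
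\end{enumerate}
In particular, if $\pi$ is not a point mass, then $r(x)=1-1/\ws$ for every $x$ with $0<w(x)\le\ws$.
\end{theorem}

\begin{proof}
If $2R(x)^n<A_n$, then $R(x)^n<D_n$ by Theorem~\ref{thm:DA}. Theorem~\ref{thm:exact} then forces $T_n(w(x))>1$ and $d_x(n)=D_n$.

Let $w(x)<\ws$. If $\pi(w<\ws)>0$, choose $s\in[w(x),\ws)$ with $\Pi(s)>0$. Then $R(x)^n\le\lambda(s)^n=o(A_n)$ by \eqref{eq:neglig}, so $2R(x)^n<A_n$ for large $n$. If $\pi(w<\ws)=0$, then $\pi(\{x\})=0$, and $\lambda$ is constant on $[0,\ws]$ by \eqref{eq:lambda}. Thus $R(x)^n=\ls^n=D_n$, and $d_x(n)=D_n$ for all $n$.

Part 2 follows from \eqref{eq:top} and Theorem~\ref{thm:exact}; for a maximizer of $w$ it is already in \cite{wang}. The final statement follows from $A_n^{1/n}\to\ls$.
\end{proof}

The last statement resolves the open problem of \cite{wang}. No continuity is needed, and $\ws$ need not be attained. The condition $w(x)\le\ws$ excludes only a $\pi$-null set, which is empty in the setting of \cite{wang}.

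When $w$ is smooth, we can identify the factor that the rate $r(x)$ does not see.

\begin{corollary}\label{cor:laplace}
Let $\X\subset\mathbb R^k$, and suppose that $w(x^\star)=\ws$ at an interior point $x^\star$, with $\sup_{|y-x^\star|\ge\epsilon}w(y)<\ws$ for every $\epsilon>0$. Suppose that $\log w$ is $C^2$ near $x^\star$, that $H=-\nabla^2\log w(x^\star)$ is positive definite, and that $\pi$ has a Lebesgue density which is continuous at $x^\star$ with value $\pi(x^\star)>0$. Then for every $x\in\X_+\setminus\{x^\star\}$,
\[
d_x(n)\sim\pi(x^\star)\Big(\int_{\mathbb R^k}e^{-z^\top Hz/2}\,dz\Big)\Big(\frac{\ws-1}{n}\Big)^{k/2}\Big(1-\frac1{\ws}\Big)^n .
\]
\end{corollary}

\begin{proof}
Since $\Pi$ is continuous at $\ws$, \eqref{eq:lambda} gives $\lambda'(\ws)=(\ws)^{-2}$. Also $\ws-w(x^\star+z)\sim\ws z^\top Hz/2$ as $z\to0$. Hence
\[
\log\frac{R(x^\star+z)}{\ls}\sim-\frac{z^\top Hz}{2(\ws-1)}\qquad(z\to0).
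\]
Outside any ball around $x^\star$, the function $R$ is bounded by a constant smaller than $\ls$. Laplace's method now shows that $A_n$ is asymptotic to the stated expression, and Theorem~\ref{thm:point} applies.
\end{proof}

So every start other than $x^\star$ improves on the worst case \eqref{eq:wang} by a factor of order $n^{k/2}$.

The same tools remove the Lipschitz assumptions from the Wasserstein theorem of Brown and Jones \cite{bj}, and determine the order of the distance as well as its rate. Let $W_\rho$ be the $L^1$-Wasserstein distance for a metric $\rho$.

\begin{corollary}\label{cor:wass}
Let $(\X,\rho)$ be a Polish metric space with its Borel $\sigma$-algebra and with $\rho\le1$. Suppose that some open set $O$ has $\pi(O)>0$ and $\sup_Ow<\ws$. This holds, for instance, if $w$ is continuous and not $\pi$-almost surely constant. Then there is $c>0$ such that, for each $x$ with $0<w(x)<\ws$ and all sufficiently large $n$,
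\[
cA_n\le W_\rho\big(P^n(x,\cdot),\pi\big)\le A_n .
\]
\end{corollary}

\begin{proof}
Since $\rho\le1$, the distance is at most $d_x(n)$, which is eventually $D_n\le A_n$. For the lower bound, let $s=w(x)\vee\sup_Ow$. Then $s<\ws$ and $\Pi(s)>0$. With $V_n=\Pi(M_n)$ we have $T_n(s)=\E[1/V_n;M_n>s]$, and so
\[
T_n(s)-1=\E[1/V_n-1;M_n>s]-\lambda(s)^n\ge A_n-2\lambda(s)^n .
\]
By \eqref{eq:neglig}, this is at least $A_n/2$ for large $n$. By \eqref{eq:ST}, $P^n(x,\cdot)\ge T_n(s)\pi$ on $O$. The function $\varphi=\rho(\cdot,\X\setminus O)$ is $1$-Lipschitz, positive on $O$ and zero elsewhere. Testing against it gives the bound with $c=\frac12\int\varphi\,d\pi$.
\end{proof}

\subsection{Convergence speed for every initial distribution}

A random initialization can converge faster than every deterministic one. The following theorem says exactly how fast.

\begin{theorem}\label{thm:mu}
Let $\mu\ne\pi$ be a probability measure on $\X$. Put $\nu=\mu-\pi$, and let $\sigma$ be the essential supremum of $w$ with respect to $|\nu|$.
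\begin{enumerate}
\item For every $n\ge1$ and every $s$ with $\Pi(s)>0$,
\[
\frac{1}{2+\log(1/\Pi(s))}\int_{\{w>s\}}R^n\,d|\nu|\le\|\mu P^n-\pi\|_\TV\le\int R^n\,d|\nu| .
\]
\item As $n\to\infty$,
\[
\|\mu P^n-\pi\|_\TV=(1+o(1))\max\Big\{\int R^n\,d\nu^+,\ \int R^n\,d\nu^-\Big\}.
\]
\item $\lim_n\|\mu P^n-\pi\|_\TV^{1/n}=\lambda(\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $a_n=\int R^n\,d|\nu|$ and $c_n=\int R^n\,d\nu$. The maximum in part 2 equals $(a_n+|c_n|)/2$. Since $0\ne\nu^-\le\pi$, we have $\sigma>0$. Since $\nu(\X)=0$, the measure $\nu Q_s$ is the restriction of $\nu$ to $\{w>s\}$ minus $\nu(w>s)\pi_s$. Lemma~\ref{lem:rep} therefore gives
\begin{equation}\label{eq:eta}
\eta:=\mu P^n-\pi=\E\,\nu Q_{M_n}=R^n\nu-\E\big[\nu(w>M_n)\,\pi_{M_n}\big].
\end{equation}

\emph{Part 1.} By \eqref{eq:fubini}, each term on the right of \eqref{eq:eta} has total variation mass at most $a_n$. This proves the upper bound.

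For the lower bound, we control the second term by $\eta$ itself. Put $g=\lambda^n$, and for $t\ge s$ let
\[
F(t)=\nu(w\le t),\qquad H(t)=\eta(w\le t),\qquad K(t)=\int_t^\infty\frac{F(v)}{\Pi(v)}\,g'(v)\,dv .
\]
As $F(t)=-\nu(w>t)$, equation \eqref{eq:eta} reads
\begin{equation}\label{eq:etaK}
\eta=R^n\nu+K(w)\pi\qquad\text{on }\{w>s\}.
\end{equation}
The mass that $\nu Q_v$ gives to $\{w\le t\}$ is $F(t)$ if $v\le t$, and $F(v)\Pi(t)/\Pi(v)$ if $v>t$. Averaging over $v=M_n$ gives $H=gF+\Pi K$ on $[s,\infty)$. On $(s,\infty)$ the functions $g$ and $K$ are locally absolutely continuous, and $g>0$. Thus, almost everywhere,
\[
\Big(\frac Kg\Big)'=-\frac{(gF+\Pi K)\,g'}{\Pi g^2}=-\frac{Hg'}{\Pi g^2}.
\]
We have $K(\infty)=0$, $g(\infty)=1$ and $|H|\le\|\eta\|_\TV$. Integrating from $t>s$ to infinity yields
\[
|K(t)|\le g(t)\,\frac{\|\eta\|_\TV}{\Pi(t)}\Big(\frac1{g(t)}-1\Big)\le\frac{\|\eta\|_\TV}{\Pi(t)} .
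\]
Under $\pi$, the weight has the law of $\Pi^{-1}(U)$, where $U$ is uniform on $(0,1)$ and $\Pi^{-1}$ is the quantile function. Here $\Pi(\Pi^{-1}(U))\ge U$, and $\Pi^{-1}(U)>s$ exactly when $U>\Pi(s)$. Hence $\int_{\{w>s\}}\Pi(w)^{-1}d\pi\le\log(1/\Pi(s))$. From \eqref{eq:etaK} we conclude that
\[
\int_{\{w>s\}}R^n\,d|\nu|\le|\eta|(\X)+\int_{\{w>s\}}|K(w)|\,d\pi\le\big(2+\log(1/\Pi(s))\big)\|\eta\|_\TV .
\]

\emph{Part 2.} Let $b=\pi(w<\sigma)$. Suppose first that $b=0$. Then $\lambda$ is constant on $[0,\sigma]$, so almost surely $M_n=0$ or $M_n>\sigma$. In the second case $\nu(w>M_n)=0$. Thus \eqref{eq:eta} becomes $\eta=R^n\nu-c_n\pi_0$, where the last term is absent if $\lambda(0)=0$. The two terms are carried by $\X_+$ and its complement, so $\|\eta\|_\TV=(a_n+|c_n|)/2$ exactly.

Now let $b>0$ and $\bar\pi=\pi(\cdot\mid w<\sigma)$. Fix $s<\sigma$ with $\Pi(s)>0$, and put $\epsilon=1-\Pi(s)/b=\bar\pi(w>s)$. By \eqref{eq:fubini} and \eqref{eq:eta},
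\[
\eta=\zeta-\E\big[\nu(w>M_n)(\pi_{M_n}-\bar\pi)\big],\qquad\text{where }\zeta=R^n\nu-c_n\bar\pi .
\]
The integrand vanishes when $M_n\ge\sigma$. When $s<M_n<\sigma$, we have $|\pi_{M_n}-\bar\pi|(\X)\le2\epsilon$. When $M_n\le s$, an event of probability $\lambda(s)^n$, the integrand has total variation mass at most $2$. Therefore
\begin{equation}\label{eq:err}
|\eta-\zeta|(\X)\le2\epsilon a_n+2\lambda(s)^n .
\end{equation}
The two terms of $\zeta$ are almost mutually singular. Indeed, $\int_{\{w\le s\}}R^n\,d|\nu|\le2\lambda(s)^n$, so
\[
|\zeta|(w>s)\ge a_n-2\lambda(s)^n-\epsilon|c_n|,\qquad
|\zeta|(w\le s)\ge(1-\epsilon)|c_n|-2\lambda(s)^n .
\]
Also $|\zeta|(\X)\le a_n+|c_n|$ and $|c_n|\le a_n$. Together with \eqref{eq:err}, these bounds give
\[
\Big|\,\|\eta\|_\TV-\frac{a_n+|c_n|}{2}\Big|\le2\epsilon a_n+3\lambda(s)^n .
\]
Since $|\nu|(w>s)>0$, we have $\lambda(s)^n=o(a_n)$ by \eqref{eq:neglig}. The relative error thus has upper limit at most $4\epsilon$. Finally, $\epsilon\to0$ as $s\uparrow\sigma$.

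\emph{Part 3.} The maximum in part 2 lies between $a_n/2$ and $a_n$. The sequence $a_n^{1/n}$ converges to the essential supremum of $R$ under $|\nu|$, which is $\lambda(\sigma)$.
\end{proof}

This completes the answer to Q2. Suppose that $w$ is not $\pi$-almost surely constant. Then $\lambda(\sigma)<\ls$ if and only if $\sigma<\ws$. So an initial distribution beats the rate $1-1/\ws$ if and only if it coincides with $\pi$ on $\{w>s\}$ for some $s<\ws$.

\subsection{Unbounded weights}

When $\ws=\infty$, part 1 of Theorem~\ref{thm:point} applies at every point of $\X_+$. The convergence speed is then determined by the tail $G(t)=\pi(w>t)$. For polynomial speeds, it also determines that tail.

\begin{theorem}\label{thm:poly}
Suppose $\ws=\infty$, and fix $x\in\X_+$.
\begin{enumerate}
\item For $\alpha\ge0$ and $L$ slowly varying at infinity,
\[
d_x(n)\sim\Gamma(1+\alpha)\,n^{-\alpha}L(n)\quad\Longleftrightarrow\quad G(t)\sim t^{-\alpha}L(t)\ \ (t\to\infty).
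\]
\item For $\alpha>0$, $d_x(n)=O(n^{-\alpha})$ if and only if $G(t)=O(t^{-\alpha})$.
\item For $\alpha>0$, $\sum_nn^{\alpha-1}d_x(n)<\infty$ if and only if $\int w^{1+\alpha}dp<\infty$. In that case $d_x(n)=o(n^{-\alpha})$.
\end{enumerate}
\end{theorem}

Part 3 sharpens the $O(n^{-\alpha})$ bound of \cite{djkw}, as an asymptotic statement for fixed $x$, and supplies a converse. For part 1 we use Karamata's Tauberian theorem \cite[Theorem~1.7.1$'$]{bgt}: for a random variable $Z\in[0,\infty]$, with $\alpha$ and $L$ as above,
\[
\Prob(Z\le z)\sim z^\alpha L(1/z)\ \ (z\downarrow0)\quad\Longleftrightarrow\quad \E e^{-tZ}\sim\Gamma(1+\alpha)t^{-\alpha}L(t)\ \ (t\to\infty).
\]

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Theorem~\ref{thm:point}, it is enough to prove the equivalences with $A_n$ in place of $d_x(n)$. From the definition of $\lambda$,
\[
s\big(1-\lambda(s)\big)=\int\min\{1,s/w\}\,d\pi\ \uparrow\ 1\qquad(s\to\infty).
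\]
In particular, with $c=1-\lambda(1)>0$,
\begin{equation}\label{eq:gap}
c/s\le1-\lambda(s)\le1/s\qquad(s\ge1).
\end{equation}

\emph{Part 1.} Let $Z=-\log R(X)$ with $X\sim\pi$, so that $A_n=\E e^{-nZ}$. The function $-\log\lambda(s)$ is nonincreasing and asymptotic to $1/s$. Hence, for each $\epsilon\in(0,1)$ and all small $z$,
\[
G\big((1+\epsilon)/z\big)\le\Prob(Z\le z)\le G\big((1-\epsilon)/z\big).
\]
So $G(t)\sim t^{-\alpha}L(t)$ is equivalent to $\Prob(Z\le z)\sim z^\alpha L(1/z)$. Karamata's theorem completes the proof, since $\E e^{-tZ}$ is monotone in $t$ and its regularly varying asymptotics may be checked along integers.

\emph{Part 2.} By \eqref{eq:gap}, for $n\ge2$,
\[
\tfrac14G(n)\le(1-1/n)^nG(n)\le A_n\le\lambda(1)^n+\int e^{-cn/w}\,d\pi=\lambda(1)^n+\int_0^\infty e^{-u}G(cn/u)\,du .
\]
Both implications follow.

\emph{Part 3.} For $0\le r<1$, the sum $1+\sum_{n\ge1}n^{\alpha-1}r^n$ lies between two positive multiples of $(1-r)^{-\alpha}$. Hence $\sum_nn^{\alpha-1}A_n<\infty$ if and only if $\int(1-R)^{-\alpha}d\pi<\infty$. By \eqref{eq:gap}, this is equivalent to the finiteness of $\int w^\alpha d\pi=\int w^{1+\alpha}dp$. Finally, as $d_x$ is nonincreasing, $n^\alpha d_x(n)$ is at most a constant times $\sum_{n/2\le j\le n}j^{\alpha-1}d_x(j)$, which tends to zero.
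\end{proof}

\begin{example}[Exponential target and proposal, continued]
Take $\theta>1$ in Example~\ref{ex:exp}. Then $G(t)=(\theta t)^{-1/(\theta-1)}$ for $t\ge1/\theta$. For every $x\ge0$,
\[
d_x(n)\sim\Gamma\Big(\frac{\theta}{\theta-1}\Big)(\theta n)^{-1/(\theta-1)} .
\]
\end{example}

\section{IMH on discrete state spaces}\label{sec:discrete}

Let $\X$ be finite or countable. Take $w=\pi/p$ on the support of $\pi$, and $w=0$ elsewhere. For a finite space on which $\pi$ is positive, Wang \cite{wang} proved
\begin{equation}\label{eq:wangdisc}
(1-\pi(x_1))\ls^n\le\dimh(n)\le\big(1-\min_x\pi(x)\big)\ls^n ,
\end{equation}
where $x_1$ has the least $\pi$-mass among the maximizers of $w$. Theorem~\ref{thm:exact} gives the exact value of $\dimh(n)$ for every $n$, as a supremum of explicit terms. This supremum takes a simple form after an explicit number of steps.

\begin{theorem}\label{thm:discrete}
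\begin{enumerate}
\item If $\{w>s\}$ is infinite for every $s<\ws$, then $\dimh(n)=\ls^n$ for all $n\ge1$.
\item Otherwise $\ws$ is finite and is attained at finitely many states. Let $m=\pi(w=\ws)$, and let $x_1$ be as above. If $m=1$, then $\dimh(n)=(1-\pi(x_1))\ls^n$ for all $n\ge1$. If $m<1$, put
\[
s_2=\sup\{w(x):w(x)<\ws\},\qquad\lambda_2=\lambda(s_2)<\ls .
\]
Then for every $n\ge1$ with $(\lambda_2/\ls)^n\le m$, we have $d_x(n)=m\ls^n$ whenever $0<w(x)<\ws$, and
\[
\dimh(n)=\max\{m,\ 1-\pi(x_1)\}\Big(1-\frac1{\ws}\Big)^n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case 1 there are distinct states $y_j$ with $w(y_j)\to\ws$, and necessarily $\pi(y_j)\to0$. By \eqref{eq:exact}, $d_{y_j}(n)\ge R(y_j)^n-\pi(y_j)$, which tends to $\ls^n$. Corollary~\ref{cor:twosided} gives the matching upper bound.

In case 2, some set $\{w>s\}$ with $s<\ws$ is finite. So $\ws$ is finite and attained. At each maximizer $x$, Theorem~\ref{thm:point} gives $d_x(n)=(1-\pi(x))\ls^n$, which settles the case $m=1$.

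Let $m<1$. Then $0<s_2<\ws$ and $\Pi=1-m$ on $[s_2,\ws)$. By \eqref{eq:lambda} and \eqref{eq:top}, $\lambda_2<\ls$ and
\[
T_n(s_2)=1-\ls^n+\frac{\ls^n-\lambda_2^n}{1-m}=1+\frac{m\ls^n-\lambda_2^n}{1-m}.
\]
For the stated $n$, it follows that $T_n(w(x))\ge1$ whenever $0<w(x)<\ws$. Theorem~\ref{thm:exact} gives $d_x(n)=D_n$ at these states. Only the maximizers contribute to \eqref{eq:D}, so $D_n=m(1-T_n(\ws))=m\ls^n$.
\end{proof}

Thus the lower bound in \eqref{eq:wangdisc} is eventually an equality unless $1-\pi(x_1)<m<1$. In that exceptional case, the worst starting points for large $n$ are the states that do \emph{not} maximize $w$.

\begin{example}
Let $\pi=(0.6,0.3,0.1)$ and $p=(0.3,0.3,0.4)$. Then $\ls=0.5$, $\lambda_2=0.3$ and $m=0.6$. The bounds \eqref{eq:wangdisc} place $2^n\dimh(n)$ in $[0.4,0.9]$. Theorem~\ref{thm:discrete} shows that it equals $0.6$ for all $n\ge1$.
\end{example}

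\section{Connections with rejection sampling}\label{sec:rejection}

The variables in Lemma~\ref{lem:rep} have an algorithmic meaning. If $Y\sim p$ and $U$ is an independent uniform variable, then $S=w(Y)/U$ has distribution function $\lambda$. This ratio is the priority used in priority sampling \cite{dlt}. A rejection sampler with constant $c$ accepts $Y$ when $S\ge c$, and the IMH chain at $x$ accepts $Y$ when $S\ge w(x)$.

When $\ws=\infty$, no constant makes rejection sampling exact. One can still try to select one of $n$ independent proposals so that its law is close to $\pi$. This problem is studied by Block and Polyanskiy \cite{bp}; see also \cite{spj}, which includes a comparison with IMH. The chain started from $p$ and run for $n-1$ steps is one such selection rule, and its error is $D_n$. The domination argument of \cite{bp}, combined with our asymptotics, shows that for regularly varying tails its error is within an explicit constant factor of the best possible.

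\begin{corollary}
Let $e_n$ be the infimum of the total variation error over all randomized rules that output one of $n$ independent draws from $p$. Suppose $\ws=\infty$ and $G$ is regularly varying with index $-\alpha\le0$. Then
\[
\limsup_{n\to\infty}\frac{D_n}{e_n}\le\Gamma(2+\alpha).
\]
\end{corollary}

\begin{proof}
By a union bound, the output of any rule lies in a set $B$ with probability at most $np(B)$. Taking $B=\{w>n\}$ gives
\[
e_n\ge\int(1-n/w)_+\,d\pi=\int_1^\infty\frac{G(nv)}{v^2}\,dv\sim\frac{G(n)}{1+\alpha},
\]
where the last step is dominated convergence. By Theorems~\ref{thm:point} and \ref{thm:poly}, $D_n\sim\Gamma(1+\alpha)G(n)$.
\end{proof}

\end{document}
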